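\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Condensation in Kingman's diploid model]
{Gamma waves and travelling condensates in Kingman's diploid model of selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dereich and M\"orters conjectured that condensates created by selection and mutation emerge universally in the shape of a gamma distribution. We find the boundary of this universality class in the diploid version of Kingman's model, with a general smooth fitness function. It is determined by an eigenvalue~$b$, which measures how strongly the fittest type responds to a displacement of the condensate. If $b<1/2$ the wave has the gamma shape. If $b>1/2$ is a simple eigenvalue, an open set of initial conditions leads to a different universal law: the condensate is continually rebuilt from new mutants, travels at distance $\sqrt{A\log t/t}$ from its destination, for an explicit~$A$, and has a normal fitness profile. Both phases occur for quadratic fitness and uniform mutation.
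\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Kingman's `house of cards' model~\cite{K78} describes a population in which the type of a mutant is independent of the type of its parent. If selection is strong enough, a positive proportion of the population condenses at the fittest type. Dereich and M\"orters~\cite{DM13} showed that, when the mutant fitness distribution has a power law tail at its tip, the wave forming this condensate has the shape of a gamma distribution. They conjectured the same for a large class of models in which selection and mutation compete on a bounded, continuous state space. In the model they analysed the fitness of a type is fixed. In a \emph{diploid} population~\cite{K80} the fitness of a gene depends on the genes it is paired with, so the emerging condensate moves the optimum that it is approaching. We show that the gamma shape survives this feedback up to a sharp threshold, and we identify the wave that appears beyond it. Earlier work and the sources of our methods are discussed in the final section.
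\medskip

We work in continuous time. The space of types is a compact convex set $\Omega\subset\R^d$, $d\geq3$, with nonempty interior. Let $\cP$ be the set of strictly positive probability densities in $C^2(\Omega)$, with the $C^2$ topology. The parameters are a mutation rate $\beta>0$, a mutant distribution $q\in\cP$ and a smooth symmetric function $w(x,y)$, the fitness of an individual with genes $x$ and $y$. Writing $Wp(x)=\int w(x,y)\,p(dy)$, the gene distribution evolves by
\begin{equation}\label{model}
\partial_tp_t=\big(Wp_t-\langle p_t,Wp_t\rangle\big)\,p_t+\beta\,(q-p_t),\qquad p_0\in\cP .
\end{equation}
This equation has a unique global solution in $\cP$. The haploid model is the case $w(x,y)=w_0(x)+w_0(y)$.
\medskip

We make two standing assumptions. The first is that there is a \emph{condensed equilibrium}, with condensate at an interior point, which we take to be the origin. This is a probability measure
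$$p^*(dx)=\rho(x)\,dx+\gamma\,\delta_0(dx),\qquad \gamma>0,\qquad\rho=\frac{\beta q}{g},$$
whose fitness deficit $g=\beta+\langle p^*,Wp^*\rangle-Wp^*$ vanishes at the origin, has a nondegenerate Hessian there, and is positive elsewhere. After a linear change of coordinates, $g(x)=\frac12|x|^2+O(|x|^3)$. Note that $\rho$ is integrable because $d\geq3$, and that $q\{g\leq s\}$ is asymptotic to a multiple of $s^\alpha$ as $s\downarrow0$, where
$$\alpha=d/2 .$$
We are therefore in the power law setting of~\cite{DM13}. We measure the distance from $p^*$ by
$$J(p)=\int g\,\Big(p-\rho-\rho\log\frac p\rho\Big)\,dx .$$

The second assumption is that $p^*$ is \emph{stable}. Let $C^j_0$ be the space of functions in $C^j(\Omega)$ that vanish at the origin, and put $k(x,y)=w(x,y)-w(x,0)-w(0,y)+w(0,0)$. For a bounded linear functional $\nu$ on $C^1_0$ let $K\nu(x)=\nu(k(x,\cdot))$ and $\langle\nu,K\nu\rangle=\nu(K\nu)$. For signed measures of mass zero, $\langle\nu,K\nu\rangle=\langle\nu,W\nu\rangle$. An infinitesimal perturbation of $p^*$ changes the bulk by a function $u$ with $\|u\|^2:=\int u^2g/\rho<\infty$ and moves the atom by a vector $y$. It acts on $\phi\in C^1_0$ as $\nu_{u,y}(\phi)=\int\phi u+\gamma\,y\cdot\nabla\phi(0)$. We assume that, for some $\theta\in(0,1)$ and all $u,y$,
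\begin{equation}\label{stable}
\cK(u,y):=\langle\nu_{u,y},K\nu_{u,y}\rangle\leq\theta\,\big(\|u\|^2+\gamma|y|^2\big).
\end{equation}
This says that the second variation at $p^*$ of Hofbauer's Lyapunov function~\cite{H85} is strictly definite.
\medskip

Define the symmetric \emph{response matrix} $B$ by
\begin{equation}\label{defB}
\gamma\;y\cdot By=\max_u\big(\cK(u,y)-\|u\|^2\big).
\end{equation}
If the condensate is held at $y$ and the bulk is allowed to adjust, then to first order the fittest type is $By$. Let $b$ be the largest eigenvalue of $B$, so that $b<1$ by~\eqref{stable}. After a rotation $B$ is diagonal and $Be_1=be_1$. In the haploid model $B=0$.

\begin{theorem}\label{gamma}
Suppose that $b<\frac12$. Every solution converging weakly to $p^*$ satisfies, for $x>0$,
\begin{equation}\label{gammawave}
\lim_{t\uparrow\infty}p_t\Big\{g\leq\frac xt\Big\}=\frac{\gamma}{\Gamma(\alpha)}\int_0^xy^{\alpha-1}e^{-y}\,dy .
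\end{equation}
The solution converges to $p^*$ whenever $J(p_0)$ is sufficiently small. It does so for every $p_0\in\cP$ if $\langle\nu,W\nu\rangle\leq0$ for all signed measures $\nu$ of mass zero.
\end{theorem}

Our main result describes the other side of the threshold. For $b>\frac12$ put
$$\kappa=2b-1\in(0,1),\qquad A=\frac{d-2}{1-\kappa^2+2\kappa\log\kappa}>0 .$$
We say that a solution forms a \emph{travelling condensate} if it converges weakly to $p^*$ and there are points
$$y_t=\sqrt{\frac{A\log t}{t}}\,\big(e_1+o(1)\big)$$
such that the image of $p_t$ under $x\mapsto\sqrt t\,(x-y_t)$ converges vaguely to $\gamma$ times the centred normal law with covariance matrix $(\mathrm{Id}+\kappa\,e_1e_1^{\mathsf T})/(1-\kappa^2)$. Taylor expansion of $g$ then gives $g(y_t)\sim A\log t/(2t)$ and, for $x\in\R$,
\begin{equation}\label{normalwave}
\lim_{t\uparrow\infty}p_t\bigg\{g\leq g(y_t)+\frac xt\sqrt{\frac{A\log t}{1-\kappa}}\bigg\}=\frac{\gamma}{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy .
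\end{equation}
In particular, the limit in~\eqref{gammawave} is zero, and no other choice of scale produces a gamma distribution.

\begin{theorem}\label{travel}
Suppose that $b>\frac12$ and that $b$ is a simple eigenvalue of $B$. For every $\delta>0$ there is a nonempty open set of $p_0\in\cP$ with $J(p_0)<\delta$ for which the solution forms a travelling condensate.
\end{theorem}

The limit law depends on $w$, $q$ and $\beta$ only through $b$. The proofs show that the gamma wave descends from mutants born at times of order one, whereas the travelling condensate at time $t$ descends from mutants born at time $(\kappa^2+o(1))\,t$. Our last result shows that it needs no specially prepared initial state.

\begin{theorem}\label{example}
Let $q$ be uniform on the unit ball $\Omega$, let $\gamma=1-2\beta d/(d-2)>0$, and let
$$w(x,y)=-\tfrac12|x|^2-\tfrac12|y|^2+a\,x_1y_1,\qquad 0<a<1 .$$
Then the standing assumptions hold with $g(x)=\frac12|x|^2$, and $b=a\gamma/(1-a\omega)$, where $\omega=2(1-\gamma)/d$. Every solution converges weakly to $p^*$. If $b<\frac12$, every solution satisfies~\eqref{gammawave}. If $b>\frac12$, every solution with $\partial p_0/\partial x_1>0$ forms a travelling condensate.
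\end{theorem}

For instance, if $d=3$ and $\beta=1/12$, the transition takes place at $a=3/4$.

\section{Proof of Theorem~\ref{gamma}}

We begin with some tools that apply for all values of $b$. The letter $C$ denotes a constant which may change from line to line. Put $\nu_t=p_t-p^*$ and $f_t=K\nu_t$. Then~\eqref{model} reads
$$\partial_tp_t=r_tp_t+\beta q,\qquad r_t=c_t-g+f_t,\qquad c_t=r_t(0).$$
With $R_{s,t}=\int_s^tr_u\,du$ we obtain
\begin{equation}\label{sol}
p_t=p_s\,e^{R_{s,t}}+\beta q\int_s^te^{R_{u,t}}\,du .
\end{equation}
We call $\beta qe^{R_{u,t}}$ the \emph{cohort} born at time $u$, and $p_0e^{R_{0,t}}$ the initial cohort. The functions $r_t$ are bounded in $C^2$. Hence $p_t\geq1/C$ for $t\geq1$, uniformly in $p_0$. Also $|\nabla\log p_t|=O(t)$, which implies $p_t=O(t^d)$. On one half of the ball $\{|x|\leq t^{-1/2}\}$ we have $R_{0,t}\geq R_{0,t}(0)-C$. As the initial cohort has mass at most one,
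\begin{equation}\label{upper}
R_{0,t}(0)\leq\alpha\log t+C\qquad\text{for }t\geq1.
\end{equation}

For $p\in\cP$ and $\nu=p-p^*$ define
$$D(p)=\int g\,\frac{(p-\rho)^2}p,\qquad E(p)=J(p)-\tfrac12\langle\nu,K\nu\rangle .$$
The function $j(s)=s-1-\log s$ lies between $(\sqrt s-1)^2$ and $(s-1)^2/s$, so that $\int g(\sqrt p-\sqrt\rho)^2\leq J\leq D$. It follows that, for $\ell\leq1$,
\begin{equation}\label{basic}
\int|x|\,|p-\rho|+\|K\nu\|_{C^2}\leq C\sqrt J,\qquad\int_{|x|\leq\ell}gp\leq2J+C\ell^3 .
\end{equation}
In particular $|E|\leq CJ$, and $J(p)\to0$ implies $p\to p^*$ weakly.

The variational derivative of $E$ at $p_t$ is $g-\beta q/p_t-f_t=c_t-\partial_tp_t/p_t$. Therefore
\begin{equation}\label{energy}
\frac d{dt}E(p_t)=-\int\frac{(\partial_tp_t)^2}{p_t}\leq-\|\partial_tp_t\|_{L^1}^2 .
\end{equation}
Next, the time derivative of $\int\log p_t\,dp^*$ is $\int r_t\,dp^*+\int g\rho^2/p_t+\gamma\beta q(0)/p_t(0)$. We omit the last term, and use $\int r_tp_t=-\beta=-\int g\rho$ together with $\int r_t\,d\nu_t=\langle\nu_t,K\nu_t\rangle-\int g(p_t-\rho)$. This gives the identity
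$$\gamma c_t+\frac d{dt}\int\rho\log p_t=D(p_t)-\langle\nu_t,K\nu_t\rangle .$$
For $t\geq1$ the integral $\int\rho\log p_t$ is bounded, as $-C\leq\log p_t\leq\log\rho+p_t/\rho$. Hence, uniformly in $p_0$ and $1\leq s\leq t$,
\begin{equation}\label{entropy}
\int_s^t\big(D(p_u)-\langle\nu_u,K\nu_u\rangle\big)\,du=\gamma R_{s,t}(0)+O(1).
\end{equation}

The thresholds $b=1$ and $b=\frac12$ enter through the following lemma.

\begin{lemma}\label{coercive}
Let $i\in\{1,2\}$ and $b<1/i$. There is $\theta'<1$ with the following property. If $(\nu_n)$ is a bounded sequence of linear functionals on $C^1_0$ and
$$\limsup_{n\to\infty}\nu_n(\phi)^2\leq\int\phi^2\frac\rho g+i\gamma|\nabla\phi(0)|^2\qquad\text{for all }\phi\in C^1_0,$$
then $\limsup\langle\nu_n,K\nu_n\rangle\leq\theta'$.
\end{lemma}

\begin{proof}
We may assume that $\nu_n\to\nu$ in the weak-$*$ sense. As $k$ is smooth, $K\nu_n\to K\nu$ in $C^1$, so $\langle\nu_n,K\nu_n\rangle\to\langle\nu,K\nu\rangle$. By the Riesz representation theorem $\nu=\nu_{u,y}$ with $\|u\|^2+\gamma|y|^2/i\leq1$. By~\eqref{defB} we have $\cK(u,y)\leq\|u\|^2+b\gamma|y|^2$. Taking a convex combination of this bound and~\eqref{stable}, with small weight on the latter, gives $\cK(u,y)\leq\theta'(\|u\|^2+\gamma|y|^2/i)$ for some $\theta'\in(0,1)$.
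\end{proof}

To apply the lemma, give $\phi^2/g$ the value $2|\nabla\phi(0)|^2$ at the origin. It is then bounded and upper semicontinuous, so
\begin{equation}\label{usc}
\limsup_{p\to p^*}\int\frac{\phi^2}g\,dp\leq\int\phi^2\frac\rho g+2\gamma|\nabla\phi(0)|^2 .
\end{equation}
The Cauchy--Schwarz inequality and the elementary bound $(s-1)^2\leq j(s)(s+1+C|\sqrt s-1|)$ give
$$\nu(\phi)^2\leq D\int\frac{\phi^2}g\,p,\qquad\nu(\phi)^2\leq J\int\frac{\phi^2}g\big(p+\rho+C\sqrt\rho\,|\sqrt p-\sqrt\rho|\big).$$
As $J\to0$ we have $\int\sqrt\rho\,|\sqrt p-\sqrt\rho|\to0$, as one sees by removing a small ball around the origin. Lemma~\ref{coercive} with $i=1$ therefore applies to $\nu/\sqrt{2J}$, and shows that $E\geq J/C$ when $J$ is small. By~\eqref{energy} and continuity,
\begin{equation}\label{lyap}
J(p_t)\leq CJ(p_s)\quad\text{for all }t\geq s,\text{ provided that $J(p_s)$ is small enough}.
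\end{equation}

From now on let $b<\frac12$. The lemma with $i=2$, applied to $\nu/\sqrt D$, shows that $D-\langle\nu,K\nu\rangle\geq D/C$ when $J$ is small. This inequality thus holds along the whole solution under either of the two conditions at the end of Theorem~\ref{gamma}. Then~\eqref{upper} and~\eqref{entropy} give $\int_1^tJ(p_u)\,du=O(\log t)$. Hence $\liminf J(p_t)=0$, and $J(p_t)\to0$ by~\eqref{lyap}. This proves the assertions on convergence. The main step towards~\eqref{gammawave} is to show that~\eqref{upper} is sharp.

\begin{lemma}\label{sharp}
If $b<\frac12$ and $p_t\to p^*$ weakly, then
$$R_{0,t}(0)=\alpha\log(1+t)+O(1)\qquad\text{and}\qquad\int_0^\infty\|f_t\|_{C^2}^2\,dt<\infty .$$
\end{lemma}

\begin{proof}
Let $t$ be large and $\ell=t^{-3/7}$. Put $\chi(x)=\psi(x/\ell)^2$, where $\psi$ is smooth with values in $[0,1]$, equals one on the unit ball and vanishes outside the ball of radius two. Dropping the index $t$, define
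$$m=\int\chi p,\qquad y=\frac1m\int x\chi p,\qquad V=\int|x-y|^2\chi p,$$
$$\tilde\nu=(1-\chi)(p-\rho)+m\delta_y,\qquad\tilde D=\int(1-\chi)\,g\,\frac{(p-\rho)^2}p+mg(y).$$
The measures $\tilde p=(1-\chi)p+m\delta_y$ converge to $p^*$, and $\tilde\nu(\phi)^2\leq\tilde D\int(\phi^2/g)\,d\tilde p$. By~\eqref{usc} and Lemma~\ref{coercive} we get $\tilde D-\langle\tilde\nu,K\tilde\nu\rangle\geq\tilde D/C$ for large $t$. For $\phi\in C^2_0$ we have $|\nu(\phi)-\tilde\nu(\phi)|\leq C\ell^2\|\phi\|_{C^2}$. Expanding $g$ around $y$, we also have $D\geq\tilde D+V/2-C\ell^3$. Together these bounds give
\begin{equation}\label{first}
D-\langle\nu,K\nu\rangle\geq\frac{\tilde D}C+\frac V2-C\ell^3,\qquad\|f\|_{C^2}^2\leq C\tilde D+C\ell^4 .
\end{equation}
Since $\ell^3$ is integrable in time, \eqref{upper} and~\eqref{entropy} imply that $\int_0^t\|f_u\|_{C^2}^2\,du=O(\log t)$.

On the support of $\chi$, the Laplacian of the logarithm of every cohort is therefore at least $-dt-Ct\ell-C\sqrt{t\log t}$. Such a bound is preserved under sums, so it holds for $\Delta\log p$. Integration by parts gives
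$$I:=\int\frac{|\nabla(\chi p)|^2}{\chi p}=\int\big(4|\nabla\sqrt\chi|^2-\Delta\chi-\chi\,\Delta\log p\big)\,p\leq mdt+C\ell^{-2}.$$
As $dm=-\int(x-y)\cdot\nabla(\chi p)$, we have the Cram\'er--Rao bound $(dm)^2\leq VI$. Hence $V/2\geq\alpha m/t-Ct^{-8/7}$. Moreover,
$$\gamma-m\leq\int(1-\chi)(p-\rho)\leq C\ell^{-1}\sqrt{\tilde D}.$$
We insert this in~\eqref{first} and use $(t\ell)^{-2}=t^{-8/7}$ to absorb the square root. The result is
$$D-\langle\nu,K\nu\rangle\geq\frac{\tilde D}C+\frac{\alpha\gamma}t-Ct^{-8/7}.$$
Comparison with~\eqref{upper} and~\eqref{entropy} gives the first claim and shows that $\tilde D$ is integrable in time. The second claim now follows from~\eqref{first}.
\end{proof}

To complete the proof of Theorem~\ref{gamma}, note that by Lemma~\ref{sharp} the $C^1$ norm of $\int_s^tf_u\,du$ is at most $C\sqrt{t-s}$, and is $o(\sqrt t)$ for fixed $s$. In particular,
$$e^{R_{s,t}(x)}\leq C\Big(\frac{1+t}{1+s}\Big)^\alpha e^{-(t-s)g(x)/2}.$$
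Since $\alpha>1$, dominated convergence in~\eqref{sol} gives, locally uniformly in $\xi$,
$$e^{-R_{0,t}(0)}\,p_t(\xi/\sqrt t)\longrightarrow\Big(p_0(0)+\beta q(0)\int_0^\infty e^{-R_{0,s}(0)}\,ds\Big)\,e^{-|\xi|^2/2}.$$
Splitting the integral in~\eqref{sol} at $t/2$ also gives $p_t\leq Ct^\alpha e^{-tg/4}+C/g$. So the set $\{M/\sqrt t\leq|x|\leq1/M\}$ has uniformly small mass when $M$ is large. As $p_t\to p^*$, this fixes the normalisation, and
$$t^{-\alpha}p_t(\xi/\sqrt t)\longrightarrow\gamma\,(2\pi)^{-\alpha}e^{-|\xi|^2/2}.$$
Finally $tg(\xi/\sqrt t)\to|\xi|^2/2$, which for a standard normal vector $\xi$ is gamma distributed with shape parameter $\alpha$. This proves~\eqref{gammawave}.

\section{Proof of Theorem~\ref{travel}}

In this section $b>\frac12$ is a simple eigenvalue. We abbreviate $h=\alpha-1$ and $\lambda=1-b$, so that $1+\kappa=2b$ and $1-\kappa=2\lambda$. At time $\tau T$ and position $\xi\sqrt{\log T/T}$ we shall write the density as $T^{1+v(\tau,\xi)+o(1)}$. Macroscopic mass then corresponds to $v=h$. This leads to the following limit problem.

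A \emph{limit wave} consists of a continuous function $v\colon(0,1]\times\R^d\to[0,h]$ and measurable families of numbers $\bar c_\tau$ and probability measures $\bar\mu_\tau$ with means $\bar y_\tau$. Writing $\bar r_\tau(\xi)=\bar c_\tau+\xi\cdot B\bar y_\tau-\frac12|\xi|^2$, we require the following.
\begin{enumerate}
\item[(W1)] For some $C$ we have $|\bar c_\tau|+\int|\xi|^2\,d\bar\mu_\tau\leq C/\tau$, and $v(\tau,\cdot)$ is locally Lipschitz with $|\nabla v(\tau,\xi)|\leq C(\tau|\xi|+\sqrt\tau)$.
\item[(W2)] For $0<\sigma\leq\tau\leq1$,
$$v(\tau,\xi)=\max\Big\{v(\sigma,\xi)+\int_\sigma^\tau\bar r_u(\xi)\,du,\ \max_{\sigma\leq s\leq\tau}\int_s^\tau\bar r_u(\xi)\,du\Big\}.$$
\item[(W3)] For almost every $\tau$, the measure $\bar\mu_\tau$ is carried by the \emph{contact set} $\Gamma_\tau=\{\xi\colon v(\tau,\xi)=h\}$.
\end{enumerate}

The \emph{self-similar wave} has $\bar\mu_\tau=\delta_{\sqrt{A/\tau}\,e_1}$ and $\bar c_\tau=-\kappa A/(2\tau)$. Its functions $\bar r$ and $v$ are
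$$r^*_\tau(\xi)=\tfrac12\big(\sqrt{A/\tau}-\xi_1\big)\big(\xi_1-\kappa\sqrt{A/\tau}\big)-\tfrac12\sum_{i\geq2}\xi_i^2,\qquad v^*(\tau,\xi)=\max_{0<s\leq\tau}\int_s^\tau r^*_u(\xi)\,du .$$
The first term of $r^*_\tau$ is positive exactly if $\xi_1>0$ and $\kappa^2A/\xi_1^2<\tau<A/\xi_1^2$. Its integral over this interval is $\frac A2(1-\kappa^2+2\kappa\log\kappa)=h$. Hence
\begin{equation}\label{unique}
\int_s^1r^*_u(\xi)\,du\leq h,\quad\text{with equality exactly for }s=\kappa^2,\ \xi=\sqrt A\,e_1 .
\end{equation}
As $v^*(\tau,\xi)=v^*(1,\sqrt\tau\xi)$, this is indeed a limit wave. The integral in~\eqref{unique} is at most $(1-s)(2\sqrt A|\xi|-\frac12|\xi|^2)+\frac12\kappa A\log s$. So it tends to $-\infty$ uniformly in $\xi$ as $s\downarrow0$, and $v^*(1,\cdot)$ has compact support.

The main tool in the proof is a rigidity statement for limit waves.

\begin{lemma}\label{rigid}
{\rm(a)} Consider a limit wave for which $B\bar y_\tau$ is a nonnegative multiple of $e_1$ for almost every $\tau$. Then $\bar\mu_\tau=\delta_{X_\tau e_1}$ and $\bar c_\tau=-\kappa X_\tau^2/2$ almost everywhere, where $X$ is nonincreasing and either strictly positive or identically zero. If $\int_0^1X_\tau^2\,d\tau=\infty$, the wave is the self-similar one.

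{\rm(b)} There is $\eps_0>0$ such that the self-similar wave is the only limit wave with
$$\int\big|\xi-\sqrt{A/\tau}\,e_1\big|\,\bar\mu_\tau(d\xi)\leq\frac{\eps_0}{\sqrt\tau}\qquad\text{for almost every }\tau .$$
\end{lemma}

\begin{proof}
We start with two observations. If $\xi\in\Gamma_\tau$, then by (W2) the function $v(\cdot,\xi)$ is a primitive of $\bar r_\cdot(\xi)$ near $\tau$, and it is maximal at $\tau$. Hence $\bar r_\tau$ vanishes on $\Gamma_\tau$ at every Lebesgue point $\tau<1$ of $(\bar c,\bar y)$. Secondly, every $\xi\in\Gamma_\tau$ satisfies
\begin{equation}\label{average}
\xi=\frac1{\tau-s}\int_s^\tau B\bar y_u\,du\qquad\text{for some }s\in[0,\tau).
\end{equation}
Indeed, if $\int_s^\tau\bar r_u(\xi)\,du=h$ for some $s>0$, then $\xi$ maximises this quadratic function, and~\eqref{average} holds with this $s$. Otherwise $\xi$ maximises $v(\sigma,\cdot)+\int_\sigma^\tau\bar r_u\,du$ for every $\sigma$, and letting $\sigma\downarrow0$ in the gradient bound of (W1) gives~\eqref{average} with $s=0$.
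\smallskip

\emph{Step 1: reduction to a single point.} Under the assumption of (a), all contact points lie on the half-line $[0,\infty)e_1$, which we identify with $[0,\infty)$. The contact sets are locally uniformly bounded because $\bar r(\xi)<0$ for large $\xi$. Hence they are all nonempty, and $X_\tau=\max\Gamma_\tau$ is upper semicontinuous. For almost every $\tau$, the point $X_\tau$ is a root of $\bar r_\tau$. It is the larger root, since the midpoint of the roots is $b\bar y_\tau\leq X_\tau$. Thus
$$\bar r_\tau(\xi)=\tfrac12(X_\tau-\xi)(\xi-X^-_\tau),\qquad X^-_\tau=2b\bar y_\tau-X_\tau\leq\kappa X_\tau .$$
Equality holds if and only if $\bar\mu_\tau=\delta_{X_\tau}$, and otherwise $X^-_\tau\in\Gamma_\tau$.

Suppose that $X$ attains its maximum $\xi$ over $[\sigma,\tau]$ at time $\tau'$. Then $\bar r(\xi)\leq0$ almost everywhere on $[\sigma,\tau']$, and (W2) forces $v(\sigma,\xi)=h$. So $X$ is nonincreasing.

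Fix $\tau$ and let $x_*\geq0$ be the essential infimum of $X^-$ over $(0,\tau)$. On this interval $b\bar y\geq(X_\tau+x_*)/2$ almost everywhere, and by~\eqref{average} the same lower bound holds for all contact points. Therefore $x_*\geq\min\{\kappa X_\tau,(X_\tau+x_*)/2\}$, which implies $x_*\geq\kappa X_\tau$. As $X$ is continuous outside a countable set, we get $X^-=\kappa X$, and hence $\bar\mu=\delta_X$ and $\bar c=-\kappa X^2/2$, almost everywhere. If $X_\tau=0$, then (W2) gives $h\leq v(\sigma,0)-\frac\kappa2\int_\sigma^\tau X^2$ for all $\sigma<\tau$, so that $X$ vanishes identically.
\smallskip

\emph{Step 2: an integral inequality.} Suppose that $\int_0^1X^2=\infty$. Then $\int_\sigma^\tau\bar r_u(\xi)\,du\to-\infty$ as $\sigma\downarrow0$, and so $v(\tau,\xi)=\max_s\int_s^\tau\bar r_u(\xi)\,du$. It remains to show that $X_\tau=\sqrt{A/\tau}$. For $\xi>0$ put
$$H(\xi)=\frac12\int_0^1\big((X_s-\xi)(\xi-\kappa X_s)\big)^+\,ds .$$
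The integrand is positive on an interval of times. Hence $H\leq h$, and $H(X_\tau)=h$ for every $\tau$. If $X$ were equal to $\eta$ on an interval, then $H$ would be the sum of a semiconvex function and a function whose derivative jumps upwards at $\eta$. This is impossible at a maximum of $H$. Therefore
$$S(\eta)=\mathrm{Leb}\{s\in(0,1]\colon X_s>\eta\}$$
is continuous. It is nonincreasing, of order $O(\eta^{-2})$, and locally constant on $\{H<h\}$. Put $u(\eta)=S(\eta)-A\eta^{-2}$. Integration by parts and the definition of $A$ give
$$G(\xi):=H(\xi)-h=\int_\xi^{\xi/\kappa}(b\xi-\kappa\eta)\,u(\eta)\,d\eta\leq0 .$$

\emph{Step 3: a monotonicity formula.} Let $\bar u=\bar u(\xi)$ be the average of $u$ over $[\xi,\xi/\kappa]$, and define
$$Q(\xi)=\int_\xi^{\xi/\kappa}\eta\,(u(\eta)-\bar u)^2\,d\eta,\qquad N(\xi)=\int_\xi^{\xi/\kappa}\eta\,du(\eta)=\int_\xi^{\xi/\kappa}\eta\,dS(\eta)+\frac{2A(1-\kappa)}\xi .$$
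Write $a_0=\xi(u(\xi)-\bar u)$ and $a_1=\frac\xi\kappa(u(\xi/\kappa)-\bar u)$, so that $N=a_1-a_0$. The kernel $b\xi-\kappa\eta$ has integral zero over $[\xi,\xi/\kappa]$, whence $G=-\kappa\int_\xi^{\xi/\kappa}\eta(u-\bar u)\,d\eta$. Differentiation gives
$$G'=-\lambda(a_0+a_1),\qquad\bar u'=\frac{\kappa N}{2\lambda\xi^2},\qquad Q'=\frac{a_1^2-a_0^2}\xi+\frac{2\bar u'G}\kappa=-\frac N\lambda\Big(\frac G\xi\Big)'.$$
The function $N$ is continuous and locally of bounded variation, so we conclude that
\begin{equation}\label{monotone}
F:=Q+\frac{NG}{\lambda\xi}\qquad\text{satisfies}\qquad dF=\frac G{\lambda\xi}\,dN .
\end{equation}
On each component of $\{G<0\}$ the function $S$ is constant, and the second expression for $N$ shows that $N$ is strictly decreasing there. Hence $F$ is nondecreasing, and strictly increasing on each such component. Now $F(\xi)=O(\xi^{-2})$ as $\xi\to\infty$, while $G(X_1)=0$ gives $F(X_1)=Q(X_1)\geq0$. It follows that $F$, and therefore $G$ and $Q$, vanish on $[X_1,\infty)$. Thus $u$ is constant on this half-line, and the constant is zero because $u(\eta)\to0$. This gives $\tau=S(X_\tau)=A/X_\tau^2$ and proves (a).
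\smallskip

\emph{Step 4: proof of (b).} For almost every $\tau$, the function $\bar r_\tau$ has a zero within distance $\eps_0/\sqrt\tau$ of $\sqrt{A/\tau}\,e_1$. Hence $\sqrt\tau\,\bar y_\tau$ and $\tau\bar c_\tau$ are within $O(\eps_0)$ of their self-similar values. Choose $\sigma$ with $\max_\xi\int_\sigma^1r^*_u(\xi)\,du<-1$ and apply (W2) on $[\sigma\tau,\tau]$. By~\eqref{unique} and scaling, every $\xi\in\Gamma_\tau$ satisfies~\eqref{average} with $|s/\tau-\kappa^2|\leq\eps$, where $\eps\to0$ as $\eps_0\to0$.

Fix $i\geq2$ and let $b_i<b$ be the eigenvalue of $e_i$. The function $\phi(x)=e^{x/2}\,e_i\cdot\bar y_{e^x}$ is bounded on $(-\infty,0]$. Averaging~\eqref{average} over $\bar\mu_\tau$ gives
$$\|\phi-b_i\,n*\phi\|_\infty\leq C\eps\|\phi\|_\infty,\qquad n(x)=\frac{e^{-x/2}}{1-\kappa^2}\,\mathbf 1\{0\leq x\leq-2\log\kappa\}.$$
The Laplace transform of $n$ is
$$\hat n(\zeta)=\frac{1-\kappa^{2\zeta+1}}{(1-\kappa^2)(\zeta+\frac12)}.$$
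For $\operatorname{Re}\zeta\geq0$ we have $|\hat n(\zeta)|\leq\hat n(0)=1/b$. Moreover $\hat n(\zeta)$ is not a negative real number, because numerator and denominator have positive real parts. So $b_i\hat n\neq1$ on this half-plane. By the Paley--Wiener theorem~\cite[Chapter~2, Theorem~4.1]{GLS}, this implies that $\delta_0-b_in$ has a convolution inverse in $\delta_0+L^1(0,\infty)$. Hence $\|\phi\|_\infty\leq C\eps\|\phi\|_\infty$, and $\phi=0$ if $\eps_0$ is small. Part (a) now applies.
\end{proof}

We next connect the model to the limit problem. The operator $\cL f=K(\rho f/g)$ is compact on $C^2_0$. If $f=\cL f$, then $u=\rho f/g$ satisfies $\cK(u,0)=\|u\|^2$, so $f=0$ by~\eqref{stable}. Thus $1-\cL$ is invertible, and we define $\cR y=(1-\cL)^{-1}K\nu_{0,y}$. The function $u=\rho\,\cR y/g$ satisfies $K\nu_{u,y}=gu/\rho$, which is the Euler equation of the strictly concave problem~\eqref{defB}. Differentiating~\eqref{defB} in $y$ therefore gives
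\begin{equation}\label{response}
\nabla(\cR y)(0)=By .
\end{equation}

Consider a solution on a time interval $[T_0,T]$, with $T_0\geq2$, such that
\begin{equation}\label{apriori}
J(p_t)\leq\Theta\,\frac{\log t}t\quad\text{on }[T_0,T],\qquad|\nabla\log p_{T_0}(x)|\leq\Theta\big(T_0|x|+\sqrt{T_0\log T_0}\big).
\end{equation}
Put $L=\log T$ and $\ell=T^{-3/7}$. Let $m_t$ be the $p_t$-mass of the ball $\{|x|\leq\ell\}$, let $\mu_t$ be $p_t$ conditioned on this ball, and let $y_t$ be the mean of $\mu_t$. For fixed $\sigma>0$, large $T$ and $t\in I=[T_0\vee\sigma T,T]$, we get from~\eqref{basic} that
\begin{equation}\label{moments}
|m_t-\gamma|+\int_{|x|>\ell}|p_t-\rho|=O\big(T^{-1/14}\sqrt L\big),\qquad\mu_t(|x|^2)+\|f_t\|_{C^2}^2\leq C\,\frac Lt,
\end{equation}
where $C$ depends on $\Theta$ but not on $\sigma$. Finally, let
$$v_T(\tau,\xi)=\frac1L\log^+\Big(\frac1T\,p_{\tau T}\big(\xi\sqrt{L/T}\big)\Big).$$

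\begin{lemma}\label{limit}
{\rm(a)} For fixed $\Theta$, $\sigma$ and $M$, under~\eqref{apriori},
\begin{equation}\label{slave}
\int_I\|f_t-\cR y_t\|_{C^2}\,dt=O(T^{3/7}L),
\end{equation}
and, uniformly for $s,t\in I$ and $|x|\leq M\sqrt{L/T}$,
\begin{equation}\label{quadratic}
R_{s,t}(x)=\int_s^t\Big(\tfrac12\mu_u(|\cdot|^2)-y_u\cdot By_u+x\cdot By_u-\tfrac12|x|^2\Big)\,du+O(T^{-1/15}).
\end{equation}

{\rm(b)} Take a sequence of solutions satisfying~\eqref{apriori} with fixed $\Theta$, $T\to\infty$ and $T_0/T\to\tau_0$. If $\tau_0>0$, assume that $v_T(T_0/T,\cdot)\to v^*(\tau_0,\cdot)$ locally uniformly. Then there is a limit wave, equal to the self-similar wave on $(0,\tau_0]$, such that along a subsequence
$$v_T(\tau,\xi)-v(\tau,\xi)\to0,\qquad\frac1LR_{sT,\tau T}\big(\xi\sqrt{L/T}\big)-\int_s^\tau\bar r_u(\xi)\,du\to0,$$
uniformly for bounded $\xi$ and $sT,\tau T\in I$, for every $\sigma>0$. In the variable $\xi$, the measures $\mu_{\tau T}\,d\tau$ converge weakly to $\bar\mu_\tau\,d\tau$ on compact subintervals of $(\tau_0,1]$.
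\end{lemma}

\begin{proof}
(a) By~\eqref{energy} we have $\int_I\|\partial_tp_t\|_{L^1}\,dt=O(\sqrt L)$. Integrating the equation over the ball $\{|x|\leq\ell\}$ gives
\begin{equation}\label{ct}
c_t=\frac d{dt}\log m_t+\mu_t(g-f_t)+O(\ell^3),
\end{equation}
and hence $\int_I|c_t|\,dt=O(L)$. We split $f_t=K(p_t-\rho)$ into the contributions of the ball and of its complement. The first is $m_t\gamma^{-1}K\nu_{0,y_t}+O(\ell^2)$, by Taylor expansion. For the second we use
$$p_t-\rho=\frac{(c_t+f_t)\,p_t-\partial_tp_t}g$$
and $\|k(\cdot,x)\|_{C^2}\leq C|x|$. With~\eqref{moments} we obtain, in $C^2$,
$$f_t=K\nu_{0,y_t}+\cL f_t+O\Big(\ell^2+T^{-4/7}L+\frac{|c_t|+\|\partial_tp_t\|_{L^1}}\ell\Big).$$
This proves~\eqref{slave}. To get~\eqref{quadratic}, insert~\eqref{ct} in $r_t=c_t-g+f_t$, expand $g$ to second and $f_t$ to first order, and use~\eqref{response}, \eqref{moments} and~\eqref{slave}. The largest error is $O(T^{3/7}L\sqrt{L/T})$.

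(b) By~\eqref{moments} the rescaled measures $\mu_{\tau T}\,d\tau$ are tight and their first moments are uniformly integrable. We extract a limit $\bar\mu_\tau\,d\tau$, and a weak limit $\bar c_\tau$ of $\frac TL(\frac12\mu_{\tau T}(|\cdot|^2)-y_{\tau T}\cdot By_{\tau T})$. Then~\eqref{quadratic} gives the convergence of $R/L$.

By~\eqref{sol}, \eqref{basic} and~\eqref{apriori}, we have $|\nabla\log p_t(x)|\leq C(t|x|+\sqrt{t\log t})$ on $[T_0,T]$. This is the gradient bound of (W1) for $v_T$. Since $p_t$ has mass one, it also gives $p_t=O((TL)^\alpha)$ for bounded $\xi$, that is, $v_T\leq h+o(1)$. If $\tau_0=0$, we pass to a subsequence along which $v_T(\sigma,\cdot)$ converges for a sequence of times $\sigma\downarrow0$. We apply Laplace's method to~\eqref{sol}, starting at these times, or at time $T_0$ if $\tau_0>0$. This gives the convergence of $v_T$ and (W2). On a compact set where $v<h$, the mass is at most $T^{1+h-\alpha-\delta}=T^{-\delta}$ for some $\delta>0$, which gives (W3). Finally, the three properties are preserved when we extend the limit by the self-similar wave on $(0,\tau_0]$.
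\end{proof}

The limit problem gives the position of the condensate, but not its shape, which lives on the finer scale $T^{-1/2}$. The next lemma finds the shape from a recursion between the times $\kappa^2T$ and $T$.

\begin{lemma}\label{shape}
Let $(p_t)$ be a solution with $J(p_t)=O(\log t/t)$. If every limit wave obtained from it in Lemma~\ref{limit}, with $T_0$ fixed, is the self-similar wave, then it forms a travelling condensate.
\end{lemma}

\begin{proof}
\emph{Step 1: localisation.} Let $\sigma=\kappa^2/2$ and choose $M$ large. By~\eqref{moments} and by~\eqref{quadratic} at the origin, $R_{s,t}(x)\leq1-(t-s)g(x)/2$ whenever $|x|\geq M\sqrt{L/T}$ and $\sigma T/2\leq s\leq t\leq T$. Using~\eqref{sol} and $p_s=O(T^d)$, we infer that $p_t(x)\leq C/g(x)$ for these $x$ and $t\in[\sigma T,T]$.

For the rest of the proof we measure time in units of $T$ and space in units of $T^{-1/2}$, and we write $\mu_s$ and $y_s$, $s\in[\sigma,1]$, for the rescaled objects. A quantity is \emph{negligible} if it is $O(T^{-\delta})$ for some $\delta>0$. The region $|x|\geq M\sqrt L$ contributes $O(T^{j/2}\ell^{j+1})$ to the $j$th moment of $\mu_s$, which is negligible for $j\leq5$. Since $v_T\to v^*$, the contribution of $\{|x-\sqrt{AL/s}\,e_1|>\eps\sqrt L\}$ to these moments is also negligible, for each $\eps>0$. In particular, uniformly in $s$,
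\begin{equation}\label{position}
y_s=\sqrt{AL/s}\,(e_1+o(1)).
\end{equation}
With $\Sigma_s=\mu_s(|x-y_s|^2)$ we also get
\begin{equation}\label{higher}
\mu_s(|x-y_s|^j)=o(L^{j/2-1})\,(1+\Sigma_s)\qquad\text{for }j=3,4.
\end{equation}

\emph{Step 2: a mixture of normal laws.} Let $\psi_s(x)=x\cdot By_s-\frac12|x|^2$, and let $\Var_s$ and $\Cov_s$ refer to $\mu_s$. Define $\hat y$ and $\hat\Sigma$ by $\hat y_1=y_1$, $\hat\Sigma_1=\Sigma_1$ and
\begin{equation}\label{price}
\hat y_s'=\Cov_s(x,\psi_s),\qquad\hat\Sigma_s'=\Cov_s(|x-y_s|^2,\psi_s).
\end{equation}
The functions $y$ and $\Sigma$ satisfy the same equations, with $\psi$ replaced by the rescaled function $f-g$ and with mutation terms of order $O(T^2\ell^5)=O(T^{-1/7})$. The moments of $\mu_s$ up to order five are bounded by powers of $L$. So by~\eqref{response}, \eqref{slave} and Taylor expansion, $\hat y-y$ and $\hat\Sigma-\Sigma$ are negligible. By~\eqref{quadratic}, the exponent of the cohort born at time $s$ is therefore $\int_s^1\hat r_u(x)\,du$, up to a negligible error on $|x|\leq M\sqrt L$, where
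$$\hat r_s(x)=\tfrac12\hat\Sigma_s+\tfrac12|\hat y_s|^2-\hat y_s\cdot B\hat y_s+x\cdot B\hat y_s-\tfrac12|x|^2 .$$

Fix a small $\eps>0$. By~\eqref{sol} and~\eqref{unique}, the cohorts born outside $I_\eps=[\kappa^2-\eps,\kappa^2+\eps]$ contribute negligibly to $\mu_1$. Up to negligible errors in total variation and in the first two moments, $\mu_1$ is thus the following mixture. Choose $s\in I_\eps$ with density proportional to $e^{-\varphi(s)}$, and then choose $x$ from the normal law with mean $\zeta(s)$ and covariance $\mathrm{Id}/(1-s)$, where
$$\zeta(s)=\frac1{1-s}\int_s^1B\hat y_u\,du,\qquad\varphi(s)=\alpha\log(1-s)-\int_s^1\hat r_u(\zeta(s))\,du .$$
By~\eqref{unique} and~\eqref{position}, the law of $s$ concentrates at $\kappa^2$, and its density is negligible at the endpoints of $I_\eps$.

We write $o_\eps(1)$ for terms that vanish, uniformly on $I_\eps$, when first $T\to\infty$ and then $\eps\to0$. Put $Y=\sqrt{AL}/\kappa$. By~\eqref{position},
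\begin{equation}\label{centres}
\frac{\hat y_s}Y=e_1+o_\eps(1),\qquad\frac{\zeta(s)}Y=\kappa e_1+o_\eps(1),\qquad\zeta'(s)=\frac{\zeta(s)-B\hat y_s}{1-s}=-\frac{\lambda Y}{1-\kappa^2}\,(e_1+o_\eps(1)).
\end{equation}
Introduce the rescaled birth time $Z=\lambda Ys/\sqrt{1-\kappa^2}$ and the normalised variance $\vartheta(T)=(1-\kappa^2)\Var_1(x_1)$. The mixture representation gives
\begin{equation}\label{var}
\vartheta(T)=(1+o_\eps(1))\,(1+\Var Z),\qquad\Sigma_1\leq C\vartheta(T).
\end{equation}
In particular $\liminf\vartheta\geq1$. By Step~1 the change of $\ell$ with $T$ affects the moments negligibly. Applying~\eqref{var} with $sT$ in place of $T$, we therefore get, for $s\in I_\eps$,
\begin{equation}\label{past}
\Var_s(x_1)=(1+o_\eps(1))\,\frac{\vartheta(sT)}{\kappa^2(1-\kappa^2)},\qquad1+\Sigma_s\leq C\Var_s(x_1).
\end{equation}

\emph{Step 3: the recursion.} Since $\zeta(s)$ maximises $\int_s^1\hat r_u\,du$, we have $\varphi'(s)=-\alpha/(1-s)+\hat r_s(\zeta(s))$. Hence
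$$\varphi''(s)=O(1)+\tfrac12\hat\Sigma_s'+\big(\hat y_s-2B\hat y_s+B\zeta(s)\big)\cdot\hat y_s'-(1-s)|\zeta'(s)|^2 .$$
By~\eqref{centres} the bracket equals $-\kappa\lambda Y(e_1+o_\eps(1))$. Up to a constant, $\psi_s(x)=(x-y_s)\cdot(By_s-y_s)-\frac12|x-y_s|^2$. So~\eqref{higher}, \eqref{price} and~\eqref{past} give
$$\hat y_s'=-\lambda Y\big(\Cov_s(x,x_1)+o_\eps(1)\Var_s(x_1)\big),\qquad\hat\Sigma_s'=o(Y^2)\Var_s(x_1).$$
As $\liminf\vartheta\geq1>\kappa$, we conclude that
\begin{equation}\label{curv}
\frac{d^2\varphi}{dZ^2}=(1+o_\eps(1))\Big(\frac{\vartheta(sT)}\kappa-1\Big).
\end{equation}
Now regard $\varphi$ as a function of $Z$. Integration by parts gives
$$\E\big[(Z-\E Z)(\varphi'(Z)-\varphi'(\E Z))\big]=1+o(1).$$
So $\Var Z$ lies asymptotically between the reciprocals of the largest and the smallest value of~\eqref{curv}. Let $\vartheta_-$ and $\vartheta_+$ be the lower and upper limit of $\vartheta$. By~\eqref{var},
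$$\vartheta_+\leq1+\frac\kappa{\vartheta_--\kappa}<\infty,\qquad\vartheta_-\geq1+\frac\kappa{\vartheta_+-\kappa}.$$
These inequalities say that $\vartheta_++\kappa\vartheta_-\leq\vartheta_+\vartheta_-\leq\vartheta_-+\kappa\vartheta_+$. Hence $\vartheta_+=\vartheta_-=1+\kappa$.

It follows that~\eqref{curv} equals $1/\kappa+o_\eps(1)$, so that $Z-\E Z$ is asymptotically normal with variance $\kappa$. By~\eqref{centres}, under $\mu_1$ the vector $\sqrt{1-\kappa^2}\,(x-y_1)$ is asymptotically the sum of $-(Z-\E Z)e_1$ and an independent standard normal vector. Together with~\eqref{moments} and~\eqref{position}, this proves the lemma.
\end{proof}

To complete the proof of Theorem~\ref{travel}, we construct an open set of solutions to which Lemma~\ref{shape} applies. A fixed shift of time does not affect the statement, so we start at a large time $T_0$. With $L_0=\log T_0$ and $\xi=x\sqrt{T_0/L_0}$, let
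$$\pi(x)=\frac{\beta q(x)}{g(x)+1/T_0}+N_0\,e^{-|\xi|^2}\int_0^1\exp\Big(L_0\int_s^1r^*_u(\xi)\,du\Big)\,ds,$$
where $N_0$ is chosen such that $\pi\in\cP$. The integral over $s$ is at most $T_0^{v^*(1,\xi)}$, and it equals $T_0^{v^*(1,\xi)+o(1)}$ locally uniformly. The mass of the second summand tends to $\gamma$. Hence $N_0=T_0^{1+o(1)}$, and $\pi=T_0^{1+v^*(1,\xi)+o(1)}$ locally uniformly in $\xi$. As $v^*(1,\cdot)$ has compact support, the second summand has a bounded second moment in $\xi$, and so
$$J(\pi)\leq C\,\frac{L_0}{T_0}+\beta\int q\log\Big(1+\frac1{T_0g}\Big)\leq C\,\frac{L_0}{T_0}.$$
Direct differentiation gives $|\nabla\log\pi(x)|\leq C(T_0|x|+\sqrt{T_0L_0})$. These properties are shared by all members of the open set
$$\mathcal U=\big\{p\in\cP\colon\|\log(p/\pi)\|_{C^1}<1/T_0\big\}.$$

We claim that, if first $\Theta$ and then $T_0$ are chosen large, every solution with $p_{T_0}\in\mathcal U$ satisfies, for all $t\geq T_0$,
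\begin{equation}\label{boot}
J(p_t)<\Theta\,\frac{\log t}t,\qquad\int_{|x|\leq t^{-3/7}}\Big|x-\sqrt{\frac{A\log t}t}\,e_1\Big|\,p_t(x)\,dx<\gamma\eps_0\sqrt{\frac{\log t}t}.
\end{equation}
Otherwise there is a sequence of such solutions with $T_0\to\infty$, each with a first time $T$ at which~\eqref{boot} fails. Along a subsequence, Lemma~\ref{limit} produces a limit wave, and by Lemma~\ref{rigid}(b) it is the self-similar wave. Thus $v_T(1,\cdot)\to v^*(1,\cdot)$, and in the variable $\xi$ the measures $\mu_T$ converge to $\delta_{\sqrt Ae_1}$. Their second moments are bounded, so the second inequality of~\eqref{boot} holds at time $T$.

For the first inequality we use constants that do not depend on $\Theta$. If $T\leq3T_0$, then $J(p_T)\leq CL/T$ by~\eqref{lyap}. If $T>3T_0$, then $R_{T/2,T}(0)<0$ eventually, because $r^*(0)<0$. The second inequality of~\eqref{boot} and~\eqref{slave} give $\int_{T/2}^T\|f_t\|_{C^2}\,dt\leq C\sqrt{TL}$ eventually. By~\eqref{lyap}, \eqref{entropy} and~\eqref{basic},
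$$T\,J(p_T)\leq C\int_{T/2}^TD(p_t)\,dt\leq C+C\int_{T/2}^T\sqrt{J(p_t)}\,\|f_t\|_{C^2}\,dt\leq C\sqrt\Theta\,L .$$
For large $\Theta$ the first inequality of~\eqref{boot} therefore holds at time $T$ as well. This contradiction proves the claim.

Now fix such a solution. By~\eqref{boot} and Lemma~\ref{rigid}(b), all its limit waves are self-similar. Lemma~\ref{shape} completes the proof.

\section{Proof of Theorem~\ref{example}}

One checks directly that $p^*$ is an equilibrium with $g(x)=\frac12|x|^2$ and the stated $\gamma$. We have $k(x,y)=ax_1y_1$ and $\int x_1^2\rho/g=\omega$. Hence
$$\cK(u,y)=a\Big(\int x_1u+\gamma y_1\Big)^2\leq a(\omega+\gamma)\big(\|u\|^2+\gamma|y|^2\big),$$
and~\eqref{stable} holds because $\omega+\gamma<1$. Maximising in~\eqref{defB} gives $B=b\,e_1e_1^{\mathsf T}$ with the stated $b$. Moreover $f_t(x)=z_tx_1$, where $z_t=a\int x_1p_t$.
\medskip

\emph{Upper bound.} Let $\bar z(s)=\sup_{t\geq s}|z_t|$, and fix $\Lambda>1$ with $a\sqrt\Lambda<1$. Take $s\geq2$ and $t\geq\Lambda s$. A cohort born at time $u\in[s,t]$ is proportional to $\exp(-\frac12(t-u)|x-\zeta e_1|^2)$ for some $|\zeta|\leq\bar z(s)$. A normal law conditioned on a symmetric interval has its mean between zero and its centre. So the mean of $x_1$ in this cohort is at most $\bar z(s)$ in modulus. The first term of~\eqref{sol} has the same form, with $u=s$ and an additional factor $p_s$ between $1/C$ and $Cs^d$. Its mean is therefore within $C\sqrt{\log t/(t-s)}$ of its centre. We obtain
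$$\bar z(\Lambda s)\leq a\,\bar z(s)+C\sqrt{\log s/s},$$
and by iteration $z_t^2=O(\log t/t)$.

By~\eqref{sol} we have $R_{t/2,t}(0)\leq\log(p_t(0)/p_{t/2}(0))=O(\log t)$. Since $\langle\nu_t,K\nu_t\rangle=z_t^2/a$, \eqref{entropy} gives $\int_{t/2}^tD=O(\log t)$. The function $E=J-z^2/(2a)$ is nonincreasing and at most $D$. Hence $E(p_t)\leq C\log t/t$, and so $J(p_t)=O(\log t/t)$. Every solution thus converges to $p^*$, and the case $b<\frac12$ follows from Theorem~\ref{gamma}.
\medskip

\emph{Lower bound.} Let $b>\frac12$ and $\partial p_0/\partial x_1>0$. As long as $z$ is nonnegative, the mean of $x_1$ is nonnegative in every cohort and positive in the initial one. Hence $z_t>0$ for all $t$, and Lemma~\ref{rigid}(a) applies to every limit wave.

Fix $\frac12<b''<b'<b$. Choose a new $\Lambda>1$ with $1+b'\log\Lambda>\Lambda^{b''}$, and then an integer $n$ with $(\Lambda^{b''}-1)\Lambda^{(n-1)b''}\geq3\Lambda^{n/2}$. Put
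$$\Delta_T=\frac1{\sqrt{T\log T}}\int_{T/\Lambda}^Tz_t\,dt .$$
We claim that there is $\delta>0$ such that, for all large $T$,
\begin{equation}\label{escape}
\Delta_T\geq\min\big\{\delta,\,2\Delta_{\Lambda^{-n}T}\big\}.
\end{equation}
If not, there is a sequence $T\to\infty$ with $\Delta_T\to0$ and $\Delta_T<2\Delta_{\Lambda^{-n}T}$. In a limit wave along this sequence, $X$ vanishes on $(1/\Lambda,1]$ and hence everywhere, so that $\bar r\leq0$. Let $T_1=\Lambda^{-n-1}T$. At times $t\in[T_1,T]$, the cohorts born after $T_1$ therefore give mass at most $T^{1-\alpha+o(1)}$ to each ball $\{|x|\leq M\sqrt{L/T}\}$. By~\eqref{moments}, the cohorts born before $T_1$ have total mass at least $\gamma-o(1)$.

Let $U_t=\int_{T_1}^tz_u\,du$ and $t\in[\sqrt\Lambda\,T_1,T]$. Each cohort born before $T_1$ has centre $\zeta e_1$ with $U_t/t\leq\zeta=o(1)$. Its mean of $x_1$ is $(1-o(1))\zeta$, because as a function of $\zeta$ this mean vanishes at zero and has derivative $1-o(1)$. For the initial cohort the same lower bound holds, as the factor $p_0$ only increases the mean on each line parallel to $e_1$.

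The young cohorts contribute as well. Fix $u_0$. By symmetry, the inequality $\sinh s\geq s$ for $s\geq0$, and $c_t\to0$, the cohort of age $u\leq u_0$ has first moment at least
$$(1-o(1))\,\Big(\min_{[t-u_0,t]}z\Big)\,u\int\beta q\,x_1^2\,e^{-ug}\,dx .$$
The integral of $u\int\beta qx_1^2e^{-ug}\,dx$ over all $u>0$ is $\omega$. Given $\gamma'<\gamma$ and $\omega'<\omega$, we thus have, for large $u_0$ and $T$,
$$z_t\geq a\gamma'\,\frac{U_t}t+a\omega'\min_{[t-u_0,t]}z .$$
Recall that $b=a\gamma/(1-a\omega)$. Choosing $\gamma'$ and $\omega'$ close to $\gamma$ and $\omega$, and iterating a fixed number of times, we get $z_t\geq b'U_{t-C}/t$ on $[\Lambda T_1,T]$. Consequently, for $t\in[\Lambda T_1,T/\Lambda]$,
$$U_{\Lambda t}\geq\Big(1+b'\log\frac{\Lambda t}{t+C}\Big)\,U_t\geq\Lambda^{b''}U_t .$$
By the choice of $n$ this gives $U_T-U_{T/\Lambda}\geq3\Lambda^{n/2}U_{\Lambda T_1}$. Hence $\Delta_T\geq2\Delta_{\Lambda^{-n}T}$ for large $T$, a contradiction. This proves~\eqref{escape}.

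As $\Delta$ is positive and continuous, \eqref{escape} implies $\liminf\Delta_T\geq\delta$. Every limit wave therefore satisfies $b\int_{\tau/\Lambda}^\tau X\geq\delta\sqrt\tau$ for all $\tau$, so that $\int_0^1X^2=\infty$. By Lemma~\ref{rigid}(a) it is the self-similar wave, and Lemma~\ref{shape} completes the proof.

\section{Discussion}

The threshold has a simple explanation. A wave of old mutants has width $t^{-1/2}$ and is centred at the time average of the optimum, so that $y_t\approx\frac1t\int_0^tBy_s\,ds$. Its distance from the origin thus decays like $t^{b-1}$. If $b<\frac12$, this is small compared to the width. If $b>\frac12$, the old wave lags so far behind that new mutants overtake it. Starting from a density of order about $t$, they need a gain of $t^{\alpha-1}$ to become macroscopic. This is the origin of the logarithm and of the factor $d-2$ in $A$.
\medskip

The closest earlier result is that of Betz, Dereich and M\"orters~\cite{BDM18}. They derive the gamma shape, under regularity and convergence assumptions, for a class of nonlinear equations in one dimension in which the condensate forms at a boundary point. The gamma shape has also been found in a network model by Dereich~\cite{D16}. Condensation in reinforced branching processes is studied in~\cite{DMM17}, and convergence in the haploid case of~\eqref{model} by Cloez and Gabriel~\cite{CG22}. In these works the location of the optimum is fixed. That an interior optimum can carry an atom when mutations affect at least three traits was pointed out by Waxman and Peck~\cite{WP98}.

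Gaussian waves were observed by Park and Krug~\cite{PK08} for unbounded fitness. Park, Krug and M\"orters~\cite{PKM25} conjecture them for branching models with bounded fitness of Gumbel type, and conjecture the gamma shape for power law tails. There the tail of the mutant distribution decides the shape. In Theorem~\ref{example}, by contrast, the mutant distribution, the equilibrium and the fitness deficit $g$ do not depend on $a$ at all, and still the shape changes as $a$ crosses a critical value. The conjecture of~\cite{DM13} does not specify its universality class, and this example shows that no condition on these three objects can determine it.
\medskip

Several of our tools come from evolutionary game theory and adaptive dynamics. The functional $E$ is the continuum version of Hofbauer's Lyapunov function~\cite{H85}. The identity~\eqref{entropy} adapts the relative entropy method used for selection equations by Bomze~\cite{B90} and by Jabin and Raoul~\cite{JR11}. In the absence of mutation, $b<1$ corresponds to continuous stability and $b<\frac12$ to the neighbourhood invader property. For these notions, and for the evolution of normal densities under quadratic fitness, see Cressman, Hofbauer and Riedel~\cite{CHR06}. Passing to a constrained problem for the logarithm of the density is in the spirit of Diekmann, Jabin, Mischler and Perthame~\cite{DJMP05}. Here the mutation rate is fixed and the large parameter is $\log t$. To our knowledge the travelling condensate, the monotonicity formula~\eqref{monotone} and the variance recursion of Lemma~\ref{shape} are new.
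\medskip

We have not treated the critical case $b=\frac12$, a multiple leading eigenvalue above $\frac12$, or equilibria with several atoms. Theorem~\ref{travel} does not extend to all initial conditions, since an initial density that is even in $x_1$ keeps $z_t=0$ in the setting of Theorem~\ref{example}. We conjecture that such cases are exceptional: under the assumptions of Theorem~\ref{travel}, a generic solution converging to $p^*$ should form a travelling condensate in the direction $e_1$ or $-e_1$.

\end{document}
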